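\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainresult}[theorem]{Main Result}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Critical Exponents For Eigenvalue Bounds Of Laplacians With Density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A positive density $\rho$ on a compact Riemannian manifold of dimension $n\ge2$ defines the operators $-\rho^{-p}\operatorname{div}(\rho^q\nabla\,\cdot)$. We find all real pairs $(p,q)$ for which their eigenvalues stay bounded as $\rho$ ranges over the densities of a given mass. The answer depends only on $n$. Whenever a bound exists it has the order $k^{2/n}$ of Weyl's law. On the line $p=1$ a bound exists exactly when $0\le q\le(n-2)/n$. This settles, for every compact manifold, the critical exponent problem of Kouzayha and P\'etiard. On the scale invariant line $q=p-2/n$ only the conformal pair admits a bound, although a weak type estimate holds for $p>1$. For positive exponents the alternative is complete: when there is no bound, every finite strictly increasing list of positive numbers is the beginning of the positive spectrum for some smooth density of the given mass.
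\end{abstract}

\section{Introduction}

\subsection{Overview}

Let $(M,g)$ be a smooth compact connected Riemannian manifold of dimension $n\ge2$ and volume $V$, with or without boundary. For $p,q\in\R$ and a positive function $\rho$, consider the problem
\begin{equation}\label{eq:evp}
-\frac1{\rho^p}\operatorname{div}(\rho^q\nabla u)=\lambda u\quad\text{in }M,
\qquad \partial_\nu u=0\quad\text{on }\partial M,
\end{equation}
with eigenvalues $0=\lambda_0(\rho)<\lambda_1(\rho)\le\lambda_2(\rho)\le\cdots$. Let $\D$ be the set of smooth positive functions of mean value one, and put
\[
\Lambda_k(p,q):=\sup_{\rho\in\D}\lambda_k(\rho).
\]
We ask when $\Lambda_k(p,q)$ is finite. For $(p,q)=(1,1-2/n)$, problem \eqref{eq:evp} is the Laplace eigenvalue problem of the metric $\rho^{2/n}g$, and finiteness is Korevaar's theorem on conformal classes. The paper makes three contributions.
\begin{enumerate}
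\item We prove $\Lambda_k(p,q)\le C(k/V)^{2/n}$ on an explicit set $\B$ of exponents.
\item We prove that $\Lambda_1(p,q)=\infty$ for every other pair, on every $(M,g)$.
\item For positive exponents outside $\B$, we prescribe any finite number of distinct eigenvalues.
\end{enumerate}

\subsection{Literature Review}

The conformal bound is due to Korevaar \cite{Kor}. Grigor'yan, Netrusov and Yau \cite{GNY} developed its proof into a decomposition theorem for measures, on which much of the later work rests. Colbois and El Soufi \cite{CE} studied independent weights in the energy and in the mass, and obtained bounds for the pairs $(1,0)$ and $(0,1)$. Colbois, El Soufi and Savo \cite{CES} used Gaussian densities to give manifolds on which no bound holds for the Witten Laplacian, the pair $(1,1)$.

The closest work to ours is that of Kouzayha and P\'etiard \cite{KP}, who considered the line $p=1$ and singled out $(n-2)/n$ as the critical value of $q$. They proved a bound for $0<q\le(n-2)/n$, and unboundedness for $(n-2)/n<q<1$ on manifolds of revolution. Ndiaye \cite{Nd} examined the range $q>1$ on the same line. To our knowledge it has remained open whether $(n-2)/n$ is the threshold on every manifold, and no classification in the $(p,q)$ plane has been given.

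The known method for upper bounds combines \cite{GNY} with H\"older's inequality. For $p\ge1$ it applies when $0\le q\le(1-2/n)p$. We shall see that for $p>1$ the true threshold is the larger number $p-2/n$.

Several of our tools are classical. Counting eigenvalues by disjoint balls of large scaled mass goes back to Fefferman and Phong \cite{Fef}, and we combine it with the point selection argument of blow-up analysis. Our singular densities satisfy a dyadic form of the Hardy--Poincar\'e inequalities used for fast diffusion \cite{BBDGV}. We also use the Lyapunov function criterion of \cite{BBCG}, oscillating test fields as in homogenization \cite{Tar}, and Colin de Verdi\`ere's scheme for prescribing eigenvalues by a degeneration followed by a topological argument \cite{CdV}.

\subsection{Our Contributions}

Define
\begin{equation}\label{eq:B}
\begin{gathered}
\B_+:=\{p\ge1,\ 0\le q<p-2/n\},\qquad
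\B_-:=\{p\le0,\ p<q\le1\},\\
\B:=\B_+\cup\B_-\cup\{(0,0),\,(1,1-2/n)\}.
\end{gathered}
\end{equation}

\begin{mainresult}\label{main}
The following hold on every compact connected Riemannian manifold of dimension $n\ge2$.
\begin{enumerate}
\item[(i)] If $(p,q)\in\B$, then $\Lambda_k(p,q)\asymp k^{2/n}$ for $k\ge1$.
\item[(ii)] If $(p,q)\notin\B$, then $\Lambda_1(p,q)=\infty$.
\item[(iii)] If $(p,q)\notin\B$ and $p,q>0$, then every list $0<\nu_1<\dots<\nu_N$ equals $\lambda_1(\rho),\dots,\lambda_N(\rho)$ for some $\rho\in\D$.
\end{enumerate}
\end{mainresult}

Part (i) rests on a description of the densities for which $\lambda_k$ is large. When $0\le q<p$ there is a set $Z$ of at most $k$ points such that, in an averaged sense,
\[
\rho(x)^{p-q}\lesssim \frac1{\lambda_k(\rho)\,d(x,Z)^{2}}.
\]
The resulting majorant of $\rho$ is integrable exactly when $q<p-2/n$. Part (ii) uses three constructions: a truncation of this majorant, an exponential well, and a fine mixture of two constant densities. In part (iii) we start from a density with a large spectral gap and nearly disconnect $N$ small balls from the rest of the manifold. Each ball contributes one adjustable eigenvalue.

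\subsection{Illustrative Examples}

\begin{example}[Limits of graph Laplacians]
Operators of the form \eqref{eq:evp} are large sample limits of graph Laplacians, with $\rho$ the sampling density. The unnormalized and random walk Laplacians of a proximity graph give $(1,2)$ and $(2,2)$ \cite{GS}, diffusion maps give the diagonal $p=q$ \cite{CL}, and nearest neighbor graphs give $(1,1-2/n)$ \cite{CG}. Leave aside the pair $(0,0)$, for which the density disappears. Among the rest, only the nearest neighbor operator has eigenvalues bounded independently of the sampling distribution.
\end{example}

\begin{example}[The scale invariant line]
If $q=p-2/n$, a mass preserving dilation of a density on $\R^n$ leaves its spectrum unchanged. One might therefore expect a bound all along this line. In fact it holds only at $p=1$. For $p>1$ mass can be spread over many scales around one point, and for $p<1$ it can be placed in many small inclusions.
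\end{example}

\subsection{Outline}

Section~\ref{sec:set} fixes notation, and Section~\ref{sec:st} states the theorems. The proofs are in Section~\ref{sec:pf}, and Section~\ref{sec:con} lists the remaining questions. Appendix~\ref{app} contains two standard facts.

\section{The Set-Up}\label{sec:set}

\subsection{Preliminaries}

Integrals are taken against the Riemannian volume, over $M$ unless indicated otherwise. We write $|S|$ for the volume of $S$ and $\av f:=V^{-1}\int f$. The intrinsic distance is $d$, and $B(x,r)$ is the open ball. Fix a constant $D$ such that
\begin{equation}\label{eq:D}
|B(x,2r)|\le D|B(x,r)|,\qquad |B(x,r)|\le Dr^n\qquad(x\in M,\ r>0).
\end{equation}
Such a constant exists by compactness. It can be taken to depend only on $n$ if $M$ is closed with nonnegative Ricci curvature, or is a convex Euclidean domain. By \eqref{eq:D}, a ball of radius $r$ contains at most $C(D,\theta)$ points that are $\theta r$-separated. Hence it is covered by that many balls of radius $\theta r$ centered in it.

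\subsection{Densities And Normalization}

Call a measurable function \emph{admissible} if it lies between two positive constants. For admissible $\rho$, the numbers $\lambda_k(\rho)$ are the min-max values on $H^1(M)$ of
\[
\mathcal R(u):=\frac{\int|\nabla u|^2\rho^q}{\int u^2\rho^p}.
\]
Set
\begin{equation}\label{eq:norm}
\bar\lambda_k(\rho):=\lambda_k(\rho/\av\rho)=\av\rho^{p-q}\lambda_k(\rho).
\end{equation}
By Lemma~\ref{lem:rough}, $\Lambda_1(p,q)\ge\bar\lambda_1(\rho)$ for every admissible $\rho$. The letters $c,C$ denote positive constants that may change between occurrences.

\section{Extremal Eigenvalues: Statement Of Theorems}\label{sec:st}

\subsection{Bounded Exponents}

\begin{theorem}[Bounds of Weyl order]\label{thm:upper}
Let $(p,q)\in\B$. There is $C=C(n,p,q,D)$ such that
\[
\lambda_k(\rho)\le C(k/V)^{2/n}\qquad\text{for all }\rho\in\D,\ k\ge1 .
\]
\end{theorem}

Weyl's law for $\rho=1$ gives the matching lower bound in Main Result~\ref{main}(i). The same proof yields an estimate that reaches beyond $\B$.

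\begin{theorem}[Weak type bound]\label{thm:weak}
Let $p>0$ and $(1-2/n)p<q<p$. There is $C=C(n,p,q,D)$ such that, for every smooth positive $\rho$ and every $k\ge1$,
\[
\lambda_k(\rho)\,\sup_{t>0}\,t^{p-q}\,|\{\rho>t\}|^{2/n}\le Ck^{2/n}.
\]
\end{theorem}

In particular, on the half line $q=p-2/n$, $p>1$, the eigenvalues are bounded if one fixes the weak $L^1$ quasinorm of $\rho$ instead of its mass.

\subsection{Unbounded Exponents}

\begin{theorem}[Large spectral gaps]\label{thm:large}
If $(p,q)\in\R^2\setminus\B$, then $\Lambda_1(p,q)=\infty$.
\end{theorem}

\begin{corollary}[The line $p=1$]
On every compact connected Riemannian manifold of dimension $n\ge2$, and for every $k\ge1$, the number $\Lambda_k(1,q)$ is finite if and only if $0\le q\le(n-2)/n$.
\end{corollary}

\begin{theorem}[Prescribed eigenvalues]\label{thm:pres}
Let $p,q>0$ and $(p,q)\notin\B$. For any $0<\nu_1<\dots<\nu_N$ there is $\rho\in\D$ with $\lambda_k(\rho)=\nu_k$ for $1\le k\le N$.
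\end{theorem}

\section{Extremal Eigenvalues: Proofs}\label{sec:pf}

\subsection{Proof Of Theorems~\ref{thm:upper} And~\ref{thm:weak}}

In this subsection $\rho$ is smooth and positive, and constants depend only on $n,p,q,D$.

\subsubsection{Densities With A Large Eigenvalue}

Assume that $p\neq0$ and $\alpha:=q/p\in[0,1)$. Put
\[
m:=\rho^p,\qquad \gamma:=\frac2{1-\alpha}=\frac{2p}{p-q},\qquad
\Phi(x,r):=\frac{r^\gamma}{|B(x,r)|}\int_{B(x,r)}m .
\]
Thus $\rho^q=m^\alpha$. The measure with density $m$ need not be doubling, so a cutoff around a given ball may have a large Rayleigh quotient. The first step finds a better ball nearby.

\begin{lemma}\label{lem:pick}
There is $C_1$ such that, for all $x\in M$ and $r>0$, some nonzero Lipschitz function $u$ vanishing outside $B(x,4r)$ satisfies
\[
\mathcal R(u)\le C_1\Phi(x,r)^{-2/\gamma}.
\]
\end{lemma}

\begin{proof}
For $y\in B(x,4r)$ let $\delta(y):=r-d(x,y)/4$, and put $S:=\sup_y\Phi(y,\delta(y))$. Then $\Phi(x,r)\le S<\infty$. Choose $y$ with $\Phi(y,\delta(y))\ge S/2$, and write $\delta=\delta(y)$ and $B=B(y,\delta)$. Thus
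\begin{equation}\label{eq:low}
\int_Bm\ge\tfrac12S\delta^{-\gamma}|B|.
\end{equation}
Every $z\in B(y,2\delta)$ lies in $B(x,4r)$ and satisfies $\delta/2\le\delta(z)\le3\delta/2$. By the definition of $S$,
\[
\int_{B(z,\delta/2)}m\le S\delta(z)^{-\gamma}|B(z,\delta(z))|
\le S(\delta/2)^{-\gamma}|B(y,4\delta)| .
\]
A bounded number of the balls $B(z,\delta/2)$ cover $B(y,2\delta)$. Hence the mean of $m$ on $B(y,2\delta)$ is at most $CS\delta^{-\gamma}$.

Let $u:=\min\{1,(2-d(y,\cdot)/\delta)_+\}$. Jensen's inequality gives
\[
\int|\nabla u|^2m^\alpha\le C\delta^{-2}|B|\,(S\delta^{-\gamma})^\alpha .
\]
Dividing by \eqref{eq:low}, we get $\mathcal R(u)\le CS^{\alpha-1}\delta^{\gamma(1-\alpha)-2}=CS^{-2/\gamma}$.
\end{proof}

\begin{proposition}\label{prop:centers}
Let $k\ge1$ and $\kappa:=(C_1/\lambda_k(\rho))^{\gamma/2}$. There is a nonempty set $Z\subset M$ of at most $k$ points such that
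\begin{equation}\label{eq:light}
\Phi(x,r)\le\kappa\qquad\text{whenever }d(x,Z)\ge12r .
\end{equation}
Moreover, for $\ell>0$ and $0<s\le1$, the set $S_\ell:=\{\ell\le d(\cdot,Z)<2\ell\}$ satisfies
\begin{equation}\label{eq:shell}
\int_{S_\ell}m^s\le C\kappa^s\ell^{-\gamma s}\min\{V,k\ell^n\}.
\end{equation}
\end{proposition}

\begin{proof}
Call $(x,r)$ heavy if $\Phi(x,r)>\kappa$. Since $\Phi(x,r)\le r^\gamma\max m$, the radii of heavy pairs are bounded away from zero.

We select heavy pairs $(x_i,r_i)$ one at a time. At step $i$ the candidates are the heavy pairs $(x,r)$ for which $B(x,4r)$ misses every $B(x_j,4r_j)$ with $j<i$. We choose a candidate whose radius is at most twice the infimum of the candidates' radii. By Lemma~\ref{lem:pick}, each $B(x_i,4r_i)$ carries a function with $\mathcal R(u)<\lambda_k(\rho)$. By Lemma~\ref{lem:mm}(a), the candidates run out after at most $k$ selections. Let $Z$ consist of the selected centers, or of one arbitrary point if no pair is heavy.

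If $(x,r)$ is heavy, let $i$ be the first index for which $B(x,4r)$ meets $B(x_i,4r_i)$. Then $(x,r)$ was a candidate at step $i$. So $r_i\le2r$ and $d(x,x_i)<12r$, which proves \eqref{eq:light}.

Now take a maximal $(\ell/12)$-separated subset of $S_\ell$. The balls of radius $\ell/12$ about its points cover $S_\ell$. By \eqref{eq:light} and Jensen's inequality, the mean of $m^s$ on each of them is at most $\kappa^s(\ell/12)^{-\gamma s}$. The concentric balls of half the radius are disjoint and lie within distance $3\ell$ of $Z$. By \eqref{eq:D}, the volumes of the covering balls therefore sum to at most $C\min\{V,k\ell^n\}$. This gives \eqref{eq:shell}.
\end{proof}

\subsubsection{Proof Of Theorem~\ref{thm:weak}}

Here $\gamma>n$. Summing \eqref{eq:shell} with $s=1$ over the radii $\ell,2\ell,4\ell,\dots$ gives
\[
\int_{\{d(\cdot,Z)\ge\ell\}}m\le C\kappa k\ell^{n-\gamma}.
\]
Hence $|\{\rho>t\}|\le Dk\ell^n+C\kappa k\ell^{n-\gamma}t^{-p}$. Taking $\ell^\gamma=\kappa t^{-p}$, we obtain
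\[
|\{\rho>t\}|\le Ck(\kappa t^{-p})^{n/\gamma}\le Ck\bigl(\lambda_k(\rho)\,t^{p-q}\bigr)^{-n/2},
\]
which is the assertion. \qed

\subsubsection{Proof Of Theorem~\ref{thm:upper}}

Let $\av\rho=1$. The following three cases cover $\B$.

\medskip\noindent\emph{Case 1: $(p,q)\in\B_+$, or $p<q\le0$.}
In both situations $q/p\in[0,1)$. Take $s=1/p$ in the first and $s=1/\gamma$ in the second. Then $0<s\le1$ and $\gamma s<n$. Also $\av{m^s}\ge1$: this is an equality in the first situation, and in the second it follows from the convexity of $t\mapsto t^{ps}$. Sum \eqref{eq:shell} over $\ell=2^j(V/k)^{1/n}$, $j\in\mathbb Z$, to get
\[
1\le\av{m^s}\le C\kappa^s(k/V)^{\gamma s/n}\sum_{j\in\mathbb Z}2^{-j\gamma s}\min\{1,2^{jn}\}.
\]
The series converges because $0<\gamma s<n$. Since $\kappa=(C_1/\lambda_k(\rho))^{\gamma/2}$, the bound follows.

\medskip\noindent\emph{Case 2: $p\le0\le q\le1$.}
Here $\int\rho^q\le V$. The set $G:=\{\rho\le2\}$ has volume at least $V/2$, and $\rho^p\ge2^p$ on it. Cover $M$ by balls $B_i$ of radius $r$ about a maximal $r$-separated set. Each doubled ball $2B_i$ meets at most $C_2=C_2(D)$ doubled balls, itself included. Call $B_i$ good if
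\[
\int_{2B_i}\rho^q\le4C_2|G\cap B_i|.
\]
The other balls cover a part of $G$ of volume at most $V/4$. So there are at least $V/(4Dr^n)$ good balls, and we can choose at least $V/(4DC_2r^n)$ of them with disjoint doubles. Fix $r$ so that this last number is $k+1$. The linear cutoff between a good $B_i$ and $2B_i$ has $\mathcal R\le4C_22^{-p}r^{-2}$. Lemma~\ref{lem:mm}(a) gives the bound.

\medskip\noindent\emph{Case 3: $(p,q)=(1,1-2/n)$.}
This is the known conformal bound, and we recall the argument to track the constant. For an annulus $A=\{r\le d(x,\cdot)<R\}$ write $2A=\{r/2\le d(x,\cdot)<2R\}$. We use \cite[Theorem~1.1]{GNY}. It concerns a compact metric space $X$ in which every ball is covered by $K$ balls of half the radius, with a finite nonatomic Borel measure $\mu$. For each $j\ge1$ it provides $j$ annuli $A_i$ with $\mu(A_i)\ge c(K)\mu(X)/j$ and with the $2A_i$ disjoint.

Apply it to the measure $\mu$ with density $\rho$, with $j=2k+2$. At least $k+1$ of the annuli have $\mu(2A_i)\le V/(k+1)$. By \eqref{eq:D}, the linear cutoff $u_i$ between $A_i$ and $2A_i$ has $\int|\nabla u_i|^n\le C$. For those $k+1$ annuli, H\"older's inequality gives
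\[
\mathcal R(u_i)\le C\mu(2A_i)^{1-2/n}/\mu(A_i)\le C(k/V)^{2/n},
\]
and Lemma~\ref{lem:mm}(a) applies again. \qed

\subsection{Proof Of Theorem~\ref{thm:large}}

Constants may now depend on $(M,g)$. Fix an interior point $o$, and a radius $r_0$ such that the closure of $B(o,r_0)$ lies in a normal chart in the interior of $M$.

\subsubsection{Power Singularities}

\begin{proposition}\label{prop:power}
Let $p\ge1$, $p-2/n\le q<p$ and $(p,q)\ne(1,1-2/n)$. Then $\Lambda_1(p,q)=\infty$.
\end{proposition}

\begin{proof}
Put $\beta:=2/(p-q)$ and $\gamma:=\beta p$. The hypotheses give $\beta\ge n$ and $\gamma>n\ge2$. Let $r_j:=2^{-j}r_0$. For $J\ge1$ set $B_0:=M$, $B_j:=B(o,r_j)$ for $1\le j\le J$, and $B_{J+1}:=\emptyset$. Define
\[
\rho:=r_j^{-\beta}\quad\text{on }B_j\setminus B_{j+1},\qquad 0\le j\le J .
\]
On this set $\rho^p=r_j^{-\gamma}$ and $\rho^q=r_j^{2-\gamma}$. Since $\beta\ge n$, we have $\av\rho\ge cJ$. By \eqref{eq:norm}, it suffices to prove $\lambda_1(\rho)\ge c$ with $c$ independent of $J$.

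For $u\in H^1(M)$, let $u_j$ be its unweighted mean on $B_j$ and let $e_j:=r_j^{2-\gamma}\int_{B_j}|\nabla u|^2$. Since $\gamma>2$, we have $\sum_{j\le i}r_j^{2-\gamma}\le Cr_i^{2-\gamma}$, and so
\[
\sum_{j=0}^Je_j\le C\int|\nabla u|^2\rho^q .
\]
The Poincar\'e inequality on $B_j$ gives $r_j^{-\gamma}\int_{B_j}|u-u_j|^2\le Ce_j$. For $j<J$ it follows that $|u_j-u_{j+1}|\le Cr_j^{(\gamma-n)/2}e_j^{1/2}$. Therefore
\[
r_j^{(n-\gamma)/2}|u_j-u_J|\le C\sum_{i=j}^{J-1}2^{-(i-j)(\gamma-n)/2}e_i^{1/2}.
\]
Since $\gamma>n$, Young's inequality bounds the sum of the squares of the left sides by $C\sum e_j$. Thus
\[
\int|u-u_J|^2\rho^p\le\sum_{j=0}^Jr_j^{-\gamma}\int_{B_j}|u-u_J|^2\le C\int|\nabla u|^2\rho^q .
\]
Apply Lemma~\ref{lem:mm}(b) to the hyperplane $u_J=0$.
\end{proof}

\subsubsection{Exponential Wells}

\begin{proposition}\label{prop:diag}
If $p=q\ne0$, then $\Lambda_1(p,q)=\infty$.
\end{proposition}

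\begin{proof}
Let $B=B(o,r_0)$, and let $h$ solve
\[
-\Delta h=1\ \text{ in }M\setminus\bar B,\qquad h=0\ \text{ on }\partial B,\qquad
\partial_\nu h=0\ \text{ on }\partial M .
\]
It is smooth up to the boundary. Choose $T>0$ with $2Tr_0\ge\max|\nabla h|$. Define a Lipschitz function $f$ by $f=h$ outside $B$ and $f=T(d(o,\cdot)^2-r_0^2)$ in $B$. For large $t$ put $w:=e^{-2tf}$ and $\rho:=w^{1/p}$.

Expand $\int|\nabla u-tu\nabla f|^2w\ge0$ and integrate the cross term by parts on each side of $\partial B$. This gives
\[
\int|\nabla u|^2w\ge\int_{M\setminus\partial B}\bigl(t^2|\nabla f|^2-t\Delta f\bigr)u^2w
+t\int_{\partial B}(2Tr_0-\partial_rh)\,u^2w .
\]
The last term is nonnegative. The bracket in the first term on the right is at least $t$ outside $B$, and at least $4T^2t^2d(o,\cdot)^2-Ct$ in $B$. It is therefore at least $t$ outside $B':=B(o,Rt^{-1/2})$, for some $R$ independent of $t$. Hence
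\[
t\int u^2w\le\int|\nabla u|^2w+Ct\int_{B'}u^2w .
\]
On $B'$ the weight $w$ varies by a factor of at most $e^{2TR^2}$. If $\int_{B'}u=0$, the Poincar\'e inequality on $B'$ bounds the last term by $C\int|\nabla u|^2w$. So $\bar\lambda_1(\rho)=\lambda_1(\rho)\ge ct$.
\end{proof}

\subsubsection{Fine Mixtures}

\begin{proposition}\label{prop:mix}
There is $c=c(M,g)>0$ such that, for all $p,q\in\R$, $a,b>0$ and $0<\theta<1$,
\begin{equation}\label{eq:mix}
\Lambda_1(p,q)\ge c\,\frac{\theta a^q}{\theta a^p+(1-\theta)b^p}\,\bigl(\theta a+(1-\theta)b\bigr)^{p-q}.
\end{equation}
\end{proposition}

\begin{proof}
Take a smooth embedding $F=(F_1,\dots,F_L):M\to\R^L$. By Sard's theorem, $\xi\cdot F$ is a Morse function on the interior of $M$ for almost every $\xi\in\R^L$. After composing $F$ with a generic invertible linear map, we may assume this for all $\xi\in\mathbb Z^L\setminus\{0\}$. After rescaling, we may also assume $|\nabla F_i|\le1$.

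Each such $\xi\cdot F$ pushes the volume forward to an absolutely continuous measure. By the Riemann--Lebesgue lemma, $e^{2\pi \mathrm{i}j\xi\cdot F}\to0$ weakly-$*$ in $L^\infty(M)$ as $j\to\infty$. Approximation from above and below by trigonometric polynomials then shows that
\begin{equation}\label{eq:equi}
H(jF)\overset{*}{\rightharpoonup}\int_{[0,1]^L}H
\end{equation}
for every $\mathbb Z^L$-periodic Riemann integrable function $H$.

Define $\zeta\in(0,1)$ by $1-\theta=(1-\zeta)^L$, so that $\zeta\ge\theta/L$. Let $\chi$ be the indicator of $[0,\zeta]+\mathbb Z$. Put $\rho_j=a$ where $\chi(jF_i)=1$ for some $i$, and $\rho_j=b$ elsewhere. By \eqref{eq:equi},
\[
\av{\rho_j}\to\theta a+(1-\theta)b,\qquad
\rho_j^p\overset{*}{\rightharpoonup}\bar m:=\theta a^p+(1-\theta)b^p .
\]
Let $u_j$ be an eigenfunction for $\lambda_1(\rho_j)$ with $\int u_j^2\rho_j^p=1$. Since $a$ and $b$ are fixed, the $u_j$ are bounded in $H^1$. Along a subsequence, $u_j\to u$ weakly in $H^1$ and strongly in $L^2$. Then $\int u=0$ and $\bar m\int u^2=1$.

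For a tangent vector $Y$ put
\[
P_iY:=|\nabla F_i|^2Y-(Y\cdot\nabla F_i)\nabla F_i ,
\]
so that $0\le P_i\le I$. Let $X=P_iY$, where $Y$ is a smooth vector field compactly supported in the interior. Since $X\cdot\nabla F_i=0$, we have $\operatorname{div}(\chi(jF_i)X)=\chi(jF_i)\operatorname{div}X$ in distributions, as one sees by smoothing $\chi$. Hence
\[
\int\chi(jF_i)|\nabla u_j|^2\ge\int\chi(jF_i)\bigl(2X\cdot\nabla u_j-|X|^2\bigr)
=-\int\chi(jF_i)\bigl(2u_j\operatorname{div}X+|X|^2\bigr).
\]
By \eqref{eq:equi} and the strong convergence of $u_j$, the right side tends to $\zeta\int(2X\cdot\nabla u-|X|^2)$. Let $Y\to\nabla u$ in $L^2$ and use $P_i^2\le P_i$. This gives
\[
\liminf_j\int\chi(jF_i)|\nabla u_j|^2\ge\zeta\int P_i\nabla u\cdot\nabla u .
\]

We have $P_iY\cdot Y=|Y\wedge\nabla F_i|^2$, and the $\nabla F_i$ span a space of dimension $n\ge2$ at each point. So $\sum_iP_i\ge cI$ on $M$. Since $\rho_j^q\ge a^qL^{-1}\sum_i\chi(jF_i)$, the Poincar\'e inequality on $M$ yields
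\[
\liminf_j\lambda_1(\rho_j)\ge c\,\theta a^q\int|\nabla u|^2\ge c\,\theta a^q/\bar m .
\]
Now \eqref{eq:mix} follows from \eqref{eq:norm}.
\end{proof}

\subsubsection{Completion Of The Proof}

The right side of \eqref{eq:mix} is unbounded in each of the following ranges.
\begin{enumerate}
\item[(a)] $q>p>0$. Take $a=1/\theta$ and let $b\to0$. The limit is $c\theta^{p-q}$; let $\theta\to0$.
\item[(b)] $q>1$ and $p\le0$. Take $a=1/\theta$ and $b=1$. The value is at least $c2^{p-q}\theta^{1-q}$; let $\theta\to0$.
\item[(c)] $q<p<1$. Take $1-\theta=1/b$ and let $b\to\infty$. The limit is $c(1+1/a)^{p-q}$; let $a\to0$.
\item[(d)] $q<0$ and $p\ge1$. Take $\theta=1/2$ and $b=1$, and let $a\to0$.
\end{enumerate}
Let $(p,q)\notin\B$. If $q>p$, then (a) or (b) applies. If $q=p$, then Proposition~\ref{prop:diag} applies. If $q<p$ and neither (c) nor (d) applies, then $p\ge1$ and $q\ge0$. In that case \eqref{eq:B} shows that Proposition~\ref{prop:power} applies. \qed

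\subsection{Proof Of Theorem~\ref{thm:pres}}

\subsubsection{Construction Of The Densities}

There is a linear extension operator from $H^1$ of the Euclidean annulus $\{1<|x|<2\}$ to $H^1$ of the ball $\{|x|<2\}$ that multiplies the Dirichlet integral by at most a constant $C_0=C_0(n)\ge1$. To obtain one, subtract the mean, extend, and add the mean back. The constant is unchanged by dilations.

Using Theorem~\ref{thm:large}, fix $\rho_0\in\D$ with
\begin{equation}\label{eq:gap}
\lambda_1(\rho_0)\ge4C_0\nu_N .
\end{equation}
Fix $0<\eta<\nu_1$ so small that the intervals $[\nu_i-\eta,\nu_i+\eta]$ are disjoint, and let $Q$ be their product. Every $\tau\in Q$ satisfies $0<\tau_1<\dots<\tau_N\le2\nu_N$.

Choose distinct interior points $x_1,\dots,x_N$ and write $d_i=d(x_i,\cdot)$. For small $r$ let
\[
B_i:=\{d_i<r\},\qquad W_i:=\{r\le d_i\le r+r^2\},\qquad
\Omega:=M\setminus\bigcup_i(B_i\cup W_i).
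\]
Let $\psi\ge0$ be a smooth function supported in $(r,r+r^2)$ with integral one. With $\omega_n$ the volume of the Euclidean unit ball, put
\[
\mu_i:=\rho_0(x_i)^p\omega_nr^n,\qquad R_i:=\frac{n\omega_nr^{n-1}}{\tau_i\mu_i}\asymp\frac1r ,
\]
and define a smooth density $\rho=\rho_{r,\tau}$ by
\[
\rho^{-q}:=\rho_0^{-q}+\sum_{i=1}^NR_i\,\psi(d_i).
\]
Then $\rho\le\rho_0$, with equality outside the walls $W_i$, and so $\av\rho\to1$ as $r\to0$. We claim that
\begin{equation}\label{eq:claim}
\lambda_k(\rho_{r,\tau})=\tau_k+o(1)\qquad(1\le k\le N).
\end{equation}
Here and below, $o(1)$ refers to $r\to0$ and is uniform in $\tau\in Q$ and in the test function. Constants may depend on $\rho_0$ and $Q$.

\subsubsection{The Upper Bound}

As in \cite{HHOS}, we use test functions that are constant on a cluster and vary only across the low density region around it. Let $\phi_i:=\int_{d_i}^\infty\psi$. It equals one on $B_i$ and vanishes outside $B_i\cup W_i$. Since $|\nabla\phi_i|^2\rho^q\le\psi(d_i)/R_i$,
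\[
\int|\nabla\phi_i|^2\rho^q\le(1+o(1))\tau_i\mu_i,\qquad
\int\phi_i^2\rho^p\ge(1-o(1))\mu_i .
\]
Let $\phi_0$ vanish where $\min_id_i\le2r$, equal one where $\min_id_i\ge\sqrt r$, and be affine in $\log\min_id_i$ in between. Since $n\ge2$, we have $\mathcal R(\phi_0)=o(1)$. Lemma~\ref{lem:mm}(a), applied to $\phi_0,\dots,\phi_k$, gives $\lambda_k(\rho)\le\tau_k+o(1)$.

\subsubsection{The Lower Bound}

For $u\in H^1(M)$ write $E(S):=\int_S|\nabla u|^2\rho^q$ and $E:=E(M)$. In polar coordinates $(s,\omega)$ about $x_i$, let $y_i$ and $z_i$ be the means over $\omega\in S^{n-1}$ of $u(r,\omega)$ and $u(r+r^2,\omega)$ respectively.

The integral of $\rho^{-q}$ along a radial segment across $W_i$ is $(1+o(1))R_i$. For $r\le s\le r+r^2$, the Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{eq:ray}
|u(s,\omega)-u(r,\omega)|^2\le(1+o(1))R_i\int_r^{r+r^2}|\partial_tu(t,\omega)|^2\rho^q\,dt .
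\end{equation}
Taking $s=r+r^2$ and averaging over $\omega$, we obtain
\begin{equation}\label{eq:jump}
\mu_i(y_i-z_i)^2\le(1+o(1))E(W_i)/\tau_i .
\end{equation}
The scaled Poincar\'e and trace inequalities on $B_i$ give
\[
\int_{B_i}|u-y_i|^2+r\int_{\partial B_i}|u-y_i|^2\le Cr^2E .
\]
Integrating \eqref{eq:ray} over $W_i$, and using $r^2R_i=O(r)$, we deduce that
\begin{equation}\label{eq:flat}
\int_{B_i\cup W_i}|u-y_i|^2\le CrE .
\end{equation}

Extend $u|_\Omega$ to a function $\tilde u\in H^1(M)$ by applying the rescaled extension operator in normal coordinates at each $x_i$. On the balls involved, $g$ and $\rho_0$ are constant up to a factor $1+o(1)$. So for small $r$ we have $\int|\nabla\tilde u|^2\rho_0^q\le2C_0E(\Omega)$. Impose the linear condition
\begin{equation}\label{eq:cond}
\int\tilde u\,\rho_0^p=0 .
\end{equation}
By \eqref{eq:gap},
\begin{equation}\label{eq:ext}
\int_\Omega u^2\rho^p\le\int\tilde u^2\rho_0^p\le\frac{E(\Omega)}{2\nu_N},
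\qquad \|\tilde u\|_{H^1}^2\le CE .
\end{equation}
The function $\tilde u$ has the same trace as $u$ on $\{d_i=r+r^2\}$. The scaled trace inequality thus gives
\[
\mu_iz_i^2\le C\int_{B_i\cup W_i}\bigl(\tilde u^2+r^2|\nabla\tilde u|^2\bigr)\le o(1)E .
\]
The last step uses H\"older's inequality and the embedding of $H^1(M)$ in some $L^t$ with $t>2$. Together with \eqref{eq:jump}, \eqref{eq:flat} and $\rho^p\le\rho_0^p$, this shows that
\[
\mu_iy_i^2\le E(W_i)/\tau_i+o(1)E,\qquad
\int_{B_i\cup W_i}u^2\rho^p\le\mu_iy_i^2+o(1)E .
\]

Suppose that, in addition to \eqref{eq:cond}, $y_1=\dots=y_{k-1}=0$. Then by \eqref{eq:ext},
\[
\int u^2\rho^p\le\frac{E(\Omega)}{2\nu_N}+\sum_{i\ge k}\frac{E(W_i)}{\tau_i}+o(1)E
\le\Bigl(\frac1{\tau_k}+o(1)\Bigr)E .
\]
We have imposed $k$ linear conditions. Lemma~\ref{lem:mm}(b) gives $\lambda_k(\rho)\ge\tau_k-o(1)$, which proves \eqref{eq:claim}.

\subsubsection{Exact Prescription}

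Put $\Psi(\tau):=(\bar\lambda_k(\rho_{r,\tau}))_{k=1}^N$. For fixed $r$ this map is continuous on $Q$, by Lemma~\ref{lem:mm}(c). By \eqref{eq:norm} and \eqref{eq:claim}, we can fix $r$ so that $|\Psi_k(\tau)-\tau_k|\le\eta$ for all $k$ and all $\tau\in Q$. With $\nu=(\nu_1,\dots,\nu_N)$, the map $\tau\mapsto\nu+\tau-\Psi(\tau)$ then sends $Q$ into itself. By Brouwer's theorem it has a fixed point $\tau$, and there $\Psi(\tau)=\nu$. The density $\rho_{r,\tau}/\av{\rho_{r,\tau}}$ belongs to $\D$ and has the required eigenvalues. \qed

\section{Conclusions}\label{sec:con}

The mass of $\rho$ bounds the spectrum of \eqref{eq:evp} from above exactly for the exponents in \eqref{eq:B}. The topology and curvature of $M$ affect only the constants. For $p,q>0$, either a bound of Weyl order holds, or the attainable values of $(\lambda_1,\dots,\lambda_N)$ are dense among all nondecreasing positive lists.

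We have not determined the best constants in Theorem~\ref{thm:upper}, nor whether maximizing densities exist in the range $(1-2/n)p<q<p-2/n$. Theorem~\ref{thm:pres} treats distinct eigenvalues, and we leave open which multiplicities can be prescribed.

\appendix

\section{Variational Facts}\label{app}

The first lemma is immediate from the formula $\lambda_k(\rho)=\min_{\dim U=k+1}\max_{u\in U\setminus\{0\}}\mathcal R(u)$, where $U$ ranges over subspaces of $H^1(M)$.

\begin{lemma}\label{lem:mm}
Let $\rho$ be admissible.
\begin{enumerate}
\item[(a)] If $u_0,\dots,u_k\in H^1(M)\setminus\{0\}$ vanish outside pairwise disjoint sets, then $\lambda_k(\rho)\le\max_i\mathcal R(u_i)$.
\item[(b)] If $\mathcal R\ge\Lambda$ on the nonzero elements of a subspace of codimension at most $k$, then $\lambda_k(\rho)\ge\Lambda$.
\item[(c)] Each $\lambda_k$ is continuous on admissible densities in the uniform norm.
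\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:rough}
For every admissible $\rho$ we have $\Lambda_1(p,q)\ge\bar\lambda_1(\rho)$.
\end{lemma}

\begin{proof}
Choose smooth $\rho_j\to\rho$ almost everywhere, all lying between the same two positive constants. Then $\av{\rho_j}\to\av\rho$. Let $u_j$ be an eigenfunction for $\lambda_1(\rho_j)$ with $\int u_j^2\rho_j^p=1$. Along a subsequence, $u_j\to u$ weakly in $H^1$ and strongly in $L^2$. Hence $\int u\rho^p=0$ and $\int u^2\rho^p=1$. Moreover $\rho_j^{q/2}\nabla u_j\rightharpoonup\rho^{q/2}\nabla u$ in $L^2$. Along this subsequence, $\liminf\lambda_1(\rho_j)\ge\mathcal R(u)\ge\lambda_1(\rho)$, and \eqref{eq:norm} completes the proof.
\end{proof}

\end{document}
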